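\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{ntn}[lem]{Notation}
\newtheorem{exa}[lem]{Example}
\newtheorem{qst}[lem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\te}{\theta}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
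\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\title{Fixed points and inductive limits of semiprojective actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blackadar asked whether every separable \ca{} is an inductive limit of semiprojective \ca s. We show that the equivariant version of this question has a negative answer for every group with an undistorted element, in particular for $\Z$ and for all noncompact connected Lie groups. No action of such a group on a nonzero unital \ca{} is an inductive limit of semiprojective actions. For the Lie groups, every such inductive limit has zero K-theory.

We also prove that a unital corner $pAp$ of a semiprojective \ca{} is semiprojective if the quotient of $A$ by $p$ has the lifting property, and that no weaker condition on the quotient suffices. Thus unital corners of nuclear semiprojective \ca s are semiprojective, and so are fixed point algebras of semiprojective actions of finite groups on nuclear \ca s. Without nuclearity, each of these two statements is equivalent to the lifting property for all semiprojective \ca s.
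\end{abstract}

\maketitle

Semiprojective \ca s were introduced in \cite{Bla85} as the building blocks of noncommutative shape theory. Phillips \cite{Phi12} carried the definition over to algebras with a group action. Phillips, S{\o}rensen, and Thiel \cite{PST15} extended it to locally compact groups and nonunital algebras, and compared it with ordinary semiprojectivity. They constructed semiprojective actions of all countable discrete groups, and they proved that a semiprojective action of a noncompact group has no nonzero fixed points.

Semiprojective actions can serve as building blocks only if there are enough of them.

\begin{qst}\label{Q_Lim}
Let $G$ be a second countable locally compact group. Is every separable $G$-algebra the inductive limit of a sequence of equivariantly semiprojective $G$-algebras?
\end{qst}

For the trivial group this is Blackadar's question 4.4 in \cite{Bla85}. The answer is positive for many algebras \cite{Thi19}. The equivariant shape theory of \cite{BD24} avoids the question by working with semiprojective morphisms. The theorem on fixed points in \cite{PST15} gives no obstruction, since a limit can have fixed points when its terms have none. In fact, the trivial action of an infinite countable locally finite group on $\C$ is a limit of semiprojective actions (Example~\ref{E_LocFin}).

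Our first main result (Theorem~\ref{T_Lim}) gives a negative answer whenever $G$ has an undistorted element. This covers $\Z$, $\mathrm{SL}_n(\Z)$ for $n \geq 2$, infinite hyperbolic groups, and all noncompact connected Lie groups. The failure is extensive: every action on a nonzero unital algebra is a counterexample, and for the Lie groups so is every action on an algebra with nonzero K-theory. In the unital category, every action on a simple algebra other than $\C$ is a counterexample (Theorem~\ref{T_Simple}).

For finite groups, two problems about fixed points were left open in Section~6 of \cite{PST15}.

\begin{qst}\label{Q_Fix}
Let $\af$ be a semiprojective action of a finite group $G$ on a \ca~$A$. Is $A^G$ semiprojective?
\end{qst}

\begin{qst}\label{Q_Corner}
Let $A$ be a semiprojective \ca, and let $p \in A$ be a projection. Is $pAp$ semiprojective?
\end{qst}

The answers were known to be positive for saturated actions on unital algebras (Proposition~6.2 of \cite{PST15}) and for full projections in unital algebras (Corollary~2.29 of \cite{Bla85}). Our second main result (Theorem~\ref{T_Corner}) is that $pAp$ is semiprojective whenever $A / \overline{ApA}$ has the lifting property. This answers both questions for nuclear algebras. The condition on the quotient is exactly the right one (Theorem~\ref{T_Converse}), and in full generality the two questions are equivalent to each other and to the lifting property for all semiprojective \ca s (Corollary~\ref{C_Equiv}).

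We do not decide whether every semiprojective \ca{} has the lifting property, and we do not settle Question~\ref{Q_Lim} for the trivial group.

The paper is organized as follows. In Section~\ref{S_Pert} we show that a homomorphism from a semiprojective $G$-algebra, equivariant for one undistorted element, can be made to follow a continuous inner perturbation of the automorphism on its target. The main tool is the uniform induction functor of \cite{PST15}. In Section~\ref{S_Lim} we apply this to Question~\ref{Q_Lim}. In Section~\ref{S_Corner} we prove the theorem on corners by lifting an extension. In Section~\ref{S_Fix} we treat fixed point algebras and prove the converse.

We use the following conventions. Groups are second countable and locally compact, actions are strongly continuous, and homomorphisms of \ca s preserve adjoints. A $G$-morphism is an equivariant homomorphism. A separable $G$-algebra $(G, B, \bt)$ is \emph{equivariantly semiprojective} if for every $G$-algebra $C$ and every increasing sequence of invariant ideals $J_n$, with $J = \overline{\bigcup_n J_n}$, each $G$-morphism $B \to C/J$ lifts to a $G$-morphism $B \to C/J_n$ for some~$n$. We then also call $\bt$ semiprojective. In the \emph{unital category}, the algebras and morphisms are required to be unital.

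We write $D^+$ for $D$ with a new unit adjoined. A homomorphism $B \to D$ and its unital extension $M_n(B^+) \to M_n(D^+)$ get the same name, and $\bar{v} \in M_n$ is the scalar part of $v \in M_n(B^+)$. A separable \ca~$B$ has the \emph{lifting property} if every completely positive contraction from $B$ to a quotient $C/J$ lifts to a completely positive contraction into~$C$. Separable nuclear \ca s have this property \cite{CE76}.

\section{Perturbing the action on the target}\label{S_Pert}

The main result of this section is Proposition~\ref{P_Step}. Its point is that the size of the permitted perturbation depends neither on the target nor on the homomorphism. It can therefore be applied any number of times.

\begin{dfn}\label{D_Undist}
A \emph{length function} on $G$ is a continuous map $\ell \colon G \to [0, \infty)$ such that $\ell(1) = 0$, $\ell(g^{-1}) = \ell(g)$, and $\ell(g g') \leq \ell(g) + \ell(g')$ for $g, g' \in G$. An element $h \in G$ is \emph{undistorted} if there is a length function with $\ell(h^n) \geq |n|$ for all $n \in \Z$.
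\end{dfn}

Since $\ell(h^n) \geq \ell(h^{nm})/m$ for $m \in \N$, it is enough to have $\ell(h^n) \geq c|n| - c'$ with $c > 0$. For the same reason, a root of an undistorted element is undistorted.

For finitely generated groups this is the usual notion, defined by word length. Any $h$ outside the kernel of a continuous homomorphism $G \to \R$ is undistorted. If $\pi \colon G \to \mathrm{GL}_d(\C)$ is continuous and $\pi(h)$ has an eigenvalue off the unit circle, then $h$ is undistorted; take
\[
\ell(g) = \log \max \big( \| \pi(g) \|, \, \| \pi(g)^{-1} \| \big).
\]

\begin{lem}\label{L_Lie}
A noncompact connected Lie group $G$ has a one-parameter subgroup $(h_t)_{t \in \R}$ such that $h_1$ is undistorted.
\end{lem}

\begin{proof}
Let $R$ be the solvable radical. If $G/R$ is not compact, then its Lie algebra is semisimple and not of compact type. So there is $X$ in the Lie algebra of $G$ such that $\ad(X)$ has a nonzero real eigenvalue. Take $h_t = \exp(tX)$ and use the adjoint representation.

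Suppose that $G/R$ is compact. Set $R_0 = R$ and $R_{j+1} = \overline{[R_j, R_j]}$. These groups are connected and eventually trivial, so there is a least $j$ such that $R_j / R_{j+1}$ is not compact. Then $R_j$ is cocompact in $G$ and has a continuous homomorphism onto~$\R$. Choose a one-parameter subgroup of $R_j$ on which this homomorphism is nonzero. The word length of $h_1^n$ in $R_j$ grows linearly. A closed cocompact subgroup is quasi-isometric to $G$, by the \v{S}varc--Milnor lemma (Section~4.C of \cite{CH16}). So the distance from $1$ to $h_1^n$ in a left invariant Riemannian metric on $G$ also grows linearly.
\end{proof}

The next lemma is a version of the standard passage from semiprojectivity to stability.

\begin{lem}\label{L_Stable}
Let $(G, B, \bt)$ be equivariantly semiprojective, let $\ell$ be a length function, let $F \subset B$ be finite, and let $\ep > 0$. Then there is $\dt > 0$ with the following property. If $(G, X, \gm)$ is a $G$-algebra and $\ph \colon B \to X$ is a homomorphism such that
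\[
\| \gm_g \circ \ph - \ph \circ \bt_g \| \leq \dt \ell(g)
\]
for all $g \in G$, then there is a $G$-morphism $\ps \colon B \to X$ with $\| \ps(b) - \ph(b) \| < \ep$ for $b \in F$.
\end{lem}

\begin{proof}
Otherwise, for each $k \in \N$ there is a counterexample $\ph_k \colon B \to X_k$ with $\dt = 1/k$. Let $C \subset \prod_k X_k$ consist of the elements on which the coordinatewise action is continuous. Set $J_n = \bigoplus_{k \leq n} X_k$, so that $J = \overline{\bigcup_n J_n}$ is the ideal of null sequences. For $b \in B$ and all $k$, we have
\[
\| \gm_g(\ph_k(b)) - \ph_k(b) \| \leq \ell(g) \| b \| + \| \bt_g(b) - b \|.
\]
So $(\ph_k(b))_k \in C$. The resulting homomorphism $B \to C/J$ is equivariant, and therefore lifts to a $G$-morphism into some $C/J_n$. The coordinates of the lift are $G$-morphisms $\ps_k \colon B \to X_k$, for $k > n$, with $\| \ps_k(b) - \ph_k(b) \| \to 0$ for every $b \in B$. This is a contradiction.
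\end{proof}

\begin{prp}\label{P_Step}
Let $(G, B, \bt)$ be equivariantly semiprojective, let $h \in G$ be undistorted, let $F \subset B$ be finite, and let $\ep > 0$. Then there is $\dt > 0$ with the following property. Let $D$ be a \ca, let $\te \in \Aut(D)$, and let $\ph \colon B \to D$ be a homomorphism with $\ph \circ \bt_h = \te \circ \ph$. Let $a \in M(D)$ be selfadjoint with $\| a \| \leq \dt$. Then there is a homomorphism $\ps \colon B \to D$ such that
\[
\ps \circ \bt_h = \te \circ \Ad(e^{ia}) \circ \ps
\]
and $\| \ps(b) - \ph(b) \| < \ep$ for $b \in F$.
\end{prp}

\begin{proof}
Choose $\ell$ as in Definition~\ref{D_Undist}. Let $\dt$ be half of the number provided by Lemma~\ref{L_Stable}. For $x \in G$ set
\[
\rho(x) = \inf_{n \in \Z} \big( \ell(x h^{-n}) + n \big).
\]
The infimum is finite, since $\ell(x h^{-n}) + n \geq |n| - \ell(x) + n \geq - \ell(x)$. For $g, x \in G$ we have
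\[
\rho(1) = 0, \qquad \rho(xh) = \rho(x) + 1, \qquad | \rho(gx) - \rho(x) | \leq \ell(g).
\]
In particular, $\rho$ is continuous.

For $\sigma \in \Aut(D)$, let $X_\sigma$ be the \ca{} of bounded continuous functions $f \colon G \to D$ which satisfy $f(xh) = \sigma^{-1}(f(x))$ for all $x$, and on which the action $\lambda_g(f)(x) = f(g^{-1}x)$ is norm continuous. This is the uniformly induced algebra of Definition~4.16 of \cite{PST15}. The formula $\eta(b)(x) = \ph(\bt_x^{-1}(b))$ defines a $G$-morphism $\eta \colon B \to X_\te$.

Set $\te' = \te \circ \Ad(e^{ia})$. Define a path of unitaries $W \colon \R \to M(D)$ by $W(t) = e^{-ita}$ for $t \in [0,1]$ and
\[
W(t+1) = e^{-ia} \te^{-1}(W(t))
\]
for $t \in \R$. The two rules agree at $t = 1$. The second is given by an isometric bijection of the unitary group, so $\| W(t) - W(t') \| \leq \| a \| \cdot |t - t'|$ for all $t, t' \in \R$.

For $f \in X_\te$ set
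\[
\Phi(f)(x) = W(\rho(x)) f(x) W(\rho(x))^*.
\]
The relations for $\rho$ and $W$ give $\Phi(f)(xh) = (\te')^{-1}(\Phi(f)(x))$ and $\Phi(f)(1) = f(1)$. They also give
\[
\| \lambda_g(\Phi(f)) - \Phi(\lambda_g(f)) \| \leq 2 \| a \| \ell(g) \| f \|.
\]
Thus $\Phi$ is a homomorphism from $X_\te$ to $X_{\te'}$, and Lemma~\ref{L_Stable} applies to $\Phi \circ \eta$. It provides a $G$-morphism $\eta' \colon B \to X_{\te'}$ which is within $\ep$ of $\Phi \circ \eta$ on~$F$.

Set $\ps(b) = \eta'(b)(1)$. Then $\ps$ is within $\ep$ of $\ph$ on $F$, and
\[
\ps(\bt_h(b)) = \eta'(b)(h^{-1}) = \te'(\ps(b))
\]
for $b \in B$.
\end{proof}

\begin{ntn}\label{N_Sim}
Suppose a unitary $v \in M_n(B^+)$ has been fixed. For $x, y \in M_n(D^+)$, we write $x \sim y$ if $x$ and $y$ are joined by a path of invertible elements. If $v$ is selfadjoint, we require the path to consist of selfadjoint elements.
\end{ntn}

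\begin{cor}\label{C_Transport}
Let $B$, $h$, $D$, $\te$, and $\ph$ be as in Proposition~\ref{P_Step}. Let $w$ be in the identity component of the unitary group of $M(D)$, and let $v \in M_n(B^+)$ be unitary. Then there is a homomorphism $\ps \colon B \to D$ such that
\[
\ps \circ \bt_h = \te \circ \Ad(w) \circ \ps
\qquad \text{and} \qquad
\ps(v) \sim \ph(v).
\]
\end{cor}

\begin{proof}
Let $F$ consist of the entries of $v - \bar{v}$, and take $\ep = 1/n^2$. If two homomorphisms are within $\ep$ on $F$, then their values at $v$ are at distance less than~$1$, and so are joined by a segment of invertible elements. Let $\dt$ be as in Proposition~\ref{P_Step}. Write $w = e^{i a_1} e^{i a_2} \cdots e^{i a_N}$ with $a_j$ selfadjoint and $\| a_j \| \leq \dt$, and apply the proposition $N$ times.
\end{proof}

The same proofs give Lemma~\ref{L_Stable}, Proposition~\ref{P_Step}, and Corollary~\ref{C_Transport} in the unital category.

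\section{Inductive limits of semiprojective actions}\label{S_Lim}

In this section we answer Question~\ref{Q_Lim} for groups with an undistorted element. We use Corollary~\ref{C_Transport} twice. The first use removes the automorphism on the target. The second introduces a new one, which forces a rotation between two matrix corners to become diagonal. A rotation of this kind also appears in the proof of Theorem~6.4 of \cite{PST15}.

\begin{lem}\label{L_Diag}
Let $(G, B, \bt)$ be equivariantly semiprojective, and let $h \in G$ be undistorted. Let $v \in M_n(B^+)$ be a unitary with $\| \bt_h(v) - v \| < 2$. If $\ph \colon B \to D$ is a homomorphism with $\ph \circ \bt_h = \ph$, then $\ph(v) \sim \bar{v}$.
\end{lem}

\begin{proof}
Set
\[
T = \big\{ f \in C([0,1], \, D \otimes M_2) \colon f(0) \in D \otimes e_{11} \text{ and } f(1) \in D \otimes e_{22} \big\},
\]
and regard evaluation at $0$ as a homomorphism $\ev_0 \colon T \to D$. Choose a continuous path of projections $r_t \in M_2$ from $e_{11}$ to $e_{22}$. Define $\ph_T \colon B \to T$ by $\ph_T(b)(t) = \ph(b) \otimes r_t$. Then $\ph_T \circ \bt_h = \ph_T$ and $\ev_0 \circ \ph_T = \ph$.

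The constant function $1 \otimes e_{22}$ is a multiplier of $T$. Apply Corollary~\ref{C_Transport} with $\te = \id_T$ and $w = \exp(i \pi (1 \otimes e_{22}))$. We get $\ps \colon B \to T$ with $\ps \circ \bt_h = \Ad(w) \circ \ps$ and $\ps(v) \sim \ph_T(v)$. Set
\[
y = \tfrac{1}{2} \big( \ps(v) + \Ad(w)(\ps(v)) \big) = \tfrac{1}{2} \ps \big( v + \bt_h(v) \big).
\]
Then $\| y - \ps(v) \| < 1$, so $y \sim \ps(v)$. Hence $\ev_0(y) \sim \ph(v)$.

Since $w^2 = 1$, the element $y$ is fixed by $\Ad(w)$. So $y \in M_n(T_0^+)$, where $T_0 \subset T$ consists of the diagonal functions $\mathrm{diag}(f_1, f_2)$. For $t \in [0,1]$, the map $\mathrm{diag}(f_1, f_2) \mapsto f_1(t)$ is a homomorphism $T_0 \to D$. At $t = 0$ it is $\ev_0$, and at $t = 1$ it is zero. Therefore $\ev_0(y) \sim \bar{y} = \bar{v}$.
\end{proof}

\begin{prp}\label{P_Null}
Let $B$, $h$, and $v$ be as in Lemma~\ref{L_Diag}. Let $\iota \colon B \to M_2(B \rtimes_{\bt_h} \Z)$ be the inclusion in the upper left corner. Then $\iota(v) \sim \bar{v}$.
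\end{prp}

\begin{proof}
Let $u$ be the multiplier of the crossed product which implements $\bt_h$, and set $z = \mathrm{diag}(u, u^*)$. Then $\iota \circ \bt_h = \Ad(z) \circ \iota$, and $z$ is in the identity component of the unitary group. Corollary~\ref{C_Transport}, with $\te = \Ad(z)$ and $w = z^*$, gives a homomorphism $\ph$ with $\ph \circ \bt_h = \ph$ and $\ph(v) \sim \iota(v)$. Now apply Lemma~\ref{L_Diag}.
\end{proof}

\begin{thm}\label{T_Lim}
Let $(G, A, \af)$ be the inductive limit of a sequence of equivariantly semiprojective $G$-algebras.
\begin{enumerate}
\item\label{T_Lim_1}
If $h \in G$ is undistorted, then $\| \af_h(p) - p \| = 1$ for every nonzero projection $p \in A$. In particular, if $G$ has an undistorted element and $A \neq 0$, then $A$ is not unital.
\item\label{T_Lim_2}
If $G$ is a noncompact connected Lie group, then $A$ has no nonzero projections, and $K_0(A) = K_1(A) = 0$.
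\end{enumerate}
\end{thm}

\begin{proof}
We prove~(\ref{T_Lim_1}). Suppose that $p \neq 0$ and $\| \af_h(p) - p \| < 1$. Approximating $p$ by the image of a projection, and then moving far enough along the system, we find a term $(G, B, \bt)$ and a nonzero projection $q \in B$ with $\| \bt_h(q) - q \| < 1$. Apply Proposition~\ref{P_Null} to the selfadjoint unitary $v = 2q - 1$. It shows that $2 \iota(q) - 1$ is joined to $-1$ by selfadjoint invertible elements. So $\iota(q)$ is homotopic to $0$ through projections. This forces $q = 0$, a contradiction.

For~(\ref{T_Lim_2}), let $(h_t)_{t \in \R}$ be as in Lemma~\ref{L_Lie}. The elements $h_{1/k}$ are undistorted and converge to~$1$. So (\ref{T_Lim_1}) shows that $A$ has no nonzero projections.

By continuity of K-theory, it remains to prove $K_*(B) = 0$ for each term $(G, B, \bt)$. An element $x \in K_1(B)$ is the class of a unitary $v \in M_n(B^+)$. An element $x \in K_0(B)$ has the form $[q] - [\bar{q}]$ for a projection $q \in M_n(B^+)$, and we then set $v = 2q - 1$. In either case, choose $k$ so large that $h = h_{1/k}$ satisfies $\| \bt_h(v) - v \| < 2$. By Proposition~\ref{P_Null}, the image of $x$ in $K_*(B \rtimes_{\bt_h} \Z)$ is zero. Since $\bt_h$ is homotopic to the identity, the Pimsner--Voiculescu sequence (Theorem~10.2.1 of \cite{Bla98}) shows that $K_*(B) \to K_*(B \rtimes_{\bt_h} \Z)$ is injective. So $x = 0$.
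\end{proof}

The trivial action of a compact group on $\C$ is semiprojective, by Corollary~1.9 of \cite{Phi12}. Thus, for a connected Lie group $G$, the trivial action on $\C$ is a limit of semiprojective actions exactly when $G$ is compact.

In the unital category, the unit is no longer an obstruction. The answer to Question~\ref{Q_Lim} is nevertheless negative there too.

\begin{thm}\label{T_Simple}
Suppose that $G$ has an undistorted element. Let $(G, A, \af)$ be a unital inductive limit of $G$-algebras which are equivariantly semiprojective in the unital category. If $A$ is simple, then $A \cong \C$.
\end{thm}

\begin{proof}
Let $h$ be undistorted, and write $A = \varinjlim B_n$. Choose a unital representation $\pi$ of $A$ on a Hilbert space $H$ and a unitary $u$ such that $\pi \circ \af_h = \Ad(u) \circ \pi$.

Let $z \in L(H)$ be any unitary. The unitary group of $L(H)$ is connected. So the unital version of Corollary~\ref{C_Transport} gives unital homomorphisms $B_n \to L(H)$ which intertwine the action of $h$ with $\Ad(z)$. Composed with the connecting maps, they induce a unital homomorphism
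\[
\ps_z \colon A \to \ell^\infty(\N, L(H)) / c_0(\N, L(H))
\]
with $\ps_z \circ \af_h = \Ad(z) \circ \ps_z$. It is injective because $A$ is simple.

Taking $z = 1$ gives $\af_h = \id_A$. Now take $z = 1 - 2e$ for a rank one projection~$e$. Then $\ps_z(A)$ commutes with $e$, so $a \mapsto e \ps_z(a) e$ is a unital homomorphism from $A$ to a nonzero commutative \ca. Hence $A \cong \C$.
\end{proof}

Noncompactness of $G$ alone does not rule out limits which are unital.

\begin{exa}\label{E_LocFin}
Let $G$ be the union of an increasing sequence of finite groups~$G_n$. Let $B_n$ be the universal \ca{} generated by projections $p_x$ for $x \in G/G_n$, with $G$ permuting the generators. The $G$-morphisms $B_n \to C$ correspond to the $G_n$-invariant projections in~$C$. The trivial action of $G_n$ on $\C$ is semiprojective, so $B_n$ is equivariantly semiprojective. The limit of the natural maps $B_n \to B_{n+1}$ is $\C$ with the trivial action.
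\end{exa}

\begin{qst}
Is there a noncompact compactly generated group whose trivial action on $\C$ is an inductive limit of semiprojective actions? Is every semiprojective action of $\R$ projective?
\end{qst}

\section{Semiprojectivity of corners}\label{S_Corner}

In this section we prove Theorem~\ref{T_Corner}. Given a lifting problem for $pAp$, we regard $A$ as an extension of $A / \overline{ApA}$ by a stabilization of the corner, and we lift the Busby invariant. Enders \cite{End14} used a related strategy for subalgebras of finite codimension. The new point is that a representation of the quotient can be added to the extension without changing the corner. It is therefore enough to lift a class in $\Ext$.

\begin{ntn}\label{N_Sys}
For a separable \ca{} $D$, set $\cM(D) = M(D \otimes \cK)$ and $\cQ(D) = \cM(D) / (D \otimes \cK)$. We identify $\cM(D)$ with the adjointable operators on the Hilbert module $\ell^2(D)$, and write $\te_{\xi, \eta}$ for the operator $\zeta \mapsto \xi \langle \eta, \zeta \rangle$. For a homomorphism $\rho$ into $\cM(D)$, we let $\dot{\rho}$ be the induced map into $\cQ(D)$. Direct sums of homomorphisms are formed with a fixed pair of isometries in $M(\cK)$.

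Throughout this section, $C$ is a separable \ca, $J_1 \subset J_2 \subset \cdots$ are ideals, and $J = \overline{\bigcup_n J_n}$. We set $C_n = C/J_n$ and $C_\infty = C/J$. The induced maps $\cM(C) \to \cM(C_n) \to \cM(C_\infty)$ are surjective, by the noncommutative Tietze theorem.
\end{ntn}

The following lemma is part of the characterization of the lifting property by Enders and Shulman \cite{ES24}. We include the proof.

\begin{lem}\label{L_Dilate}
Let $B$ be a separable \ca{} with the lifting property, and let $\rho \colon B \to \cM(C_\infty)$ be a homomorphism. Then there is a homomorphism $\rho' \colon B \to \cM(C_\infty)$ such that $\rho \oplus \rho'$ lifts to a homomorphism $B \to \cM(C)$.
\end{lem}

\begin{proof}
Lift $\rho$ to a completely positive contraction into $\cM(C)$. By Kasparov's Stinespring theorem (Theorem~3 of \cite{Kas80}), this lift is the $(1,1)$ entry of a homomorphism $B \to M_2(\cM(C))$. Let $\pi$ be the induced homomorphism into $M_2(\cM(C_\infty))$. Since $\pi_{11} = \rho$ is multiplicative,
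\[
\pi_{21}(b)^* \pi_{21}(b) = \rho(b^* b) - \rho(b)^* \rho(b) = 0
\]
for $b \in B$. So $\pi$ is diagonal, and we take $\rho' = \pi_{22}$.
\end{proof}

\begin{lem}\label{L_Pull}
Let $A$ be semiprojective, and let $\kappa \colon A \to B$ be a homomorphism. Let $\sigma \colon B \to \cQ(C)$ be a homomorphism, with images $\sigma_n \colon B \to \cQ(C_n)$ for $n \leq \infty$. Let $\pi \colon A \to \cM(C_\infty)$ be a homomorphism with $\dot{\pi} = \sigma_\infty \circ \kappa$. Then for some $n \in \N$ the map $\pi$ lifts to a homomorphism $\ps \colon A \to \cM(C_n)$ with $\dot{\ps} = \sigma_n \circ \kappa$.
\end{lem}

\begin{proof}
For $n \leq \infty$, let $E_n$ be the set of pairs $(x, b) \in \cM(C_n) \oplus B$ such that the image of $x$ in $\cQ(C_n)$ is $\sigma_n(b)$. Define $E$ in the same way from $C$ and $\sigma$. Then $E_n$ is an extension of $B$ by $C_n \otimes \cK$. The natural maps therefore identify $E_n$ with $E / (J_n \otimes \cK)$ and $E_\infty$ with $E / (J \otimes \cK)$. By semiprojectivity, the homomorphism $a \mapsto (\pi(a), \kappa(a))$ from $A$ to $E_\infty$ lifts to some $E_n$. The second coordinate of the lift is still $\kappa$. Let $\ps$ be the first.
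\end{proof}

We use the following facts, for separable $B$ and $D$; see Sections 15.6, 15.7, 17.6, 18.5, and 19.2 of \cite{Bla98}. Two homomorphisms $\tau_1, \tau_2 \colon B \to \cQ(D)$ have the same class in $\Ext(B, D)$ exactly when there are homomorphisms $\rho_1, \rho_2 \colon B \to \cM(D)$ such that $\tau_1 \oplus \dot{\rho}_1$ and $\tau_2 \oplus \dot{\rho}_2$ are conjugate by a unitary in $\cM(D)$. If $B$ has the lifting property, then every class is invertible, and there is a natural isomorphism
\[
\Ext(B, D) \cong KK(B, \, C_0(\R) \otimes D).
\]
Every class in $KK(B, D)$ is represented by a pair of homomorphisms $\ph_+, \ph_- \colon B \to \cM(D)$ with $\dot{\ph}_+ = \dot{\ph}_-$. Adding the same homomorphism to both does not change the class.

The first step of the next proof is a continuity property of $KK$-theory, of the kind studied in Section~3 of \cite{Dad09}.

\begin{prp}\label{P_Ext}
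Let $B$ be semiprojective and have the lifting property. Let $\tau \colon B \to \cQ(C_\infty)$ be a homomorphism. Then there are $n \in \N$ and homomorphisms $\sigma \colon B \to \cQ(C_n)$ and $\rho \colon B \to \cM(C_\infty)$ such that $\tau \oplus \dot{\rho}$ is conjugate, by a unitary in $\cM(C_\infty)$, to the image $\sigma_\infty$ of~$\sigma$.
\end{prp}

\begin{proof}
We first show that every class in $KK(B, C_\infty)$ comes from some $KK(B, C_n)$. Represent it by a pair $(\ph_+, \ph_-)$. By Lemma~\ref{L_Dilate}, we may assume that $\ph_-$ lifts to a homomorphism $\ps_- \colon B \to \cM(C)$. Apply Lemma~\ref{L_Pull} with $\kappa = \id_B$, with $\dot{\ps}_-$ in place of $\sigma$, and with $\pi = \ph_+$. We get a lift $\ps_+ \colon B \to \cM(C_n)$ of $\ph_+$ which agrees with the image of $\ps_-$ modulo $C_n \otimes \cK$. These two maps define the required class.

Applying this to $C_0(\R) \otimes C$ and the ideals $C_0(\R) \otimes J_n$, we see that every class in $\Ext(B, C_\infty)$ comes from some $\Ext(B, C_n)$. So there are $\sigma' \colon B \to \cQ(C_n)$ and $\rho_1, \rho_2 \colon B \to \cM(C_\infty)$ such that $\tau \oplus \dot{\rho}_1$ is conjugate to $\sigma'_\infty \oplus \dot{\rho}_2$. By Lemma~\ref{L_Dilate}, after adding the same homomorphism to $\rho_1$ and $\rho_2$, we may assume that $\rho_2$ lifts to a homomorphism $\mu \colon B \to \cM(C_n)$. Take $\sigma = \sigma' \oplus \dot{\mu}$ and $\rho = \rho_1$.
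\end{proof}

\begin{lem}\label{L_Kill}
If $A$ is semiprojective and $p \in A$ is a projection, then $A / \overline{ApA}$ is semiprojective.
\end{lem}

\begin{proof}
Given a lifting problem for the quotient, solve the corresponding problem for $A$. The image of $p$ is a projection which vanishes in the limit, and hence at a finite stage.
\end{proof}

\begin{thm}\label{T_Corner}
Let $A$ be a semiprojective \ca, and let $p \in A$ be a projection. If $A / \overline{ApA}$ has the lifting property, then $pAp$ is semiprojective.
\end{thm}

\begin{proof}
Set $D = pAp$ and $B = A / \overline{ApA}$, and let $\kappa \colon A \to B$ be the quotient map. We use Lemma~1.3, Proposition~1.4, and Lemma~1.6 of \cite{PST15}, for the trivial group. They reduce the problem to lifting $\id_D$ to some $C_m$ in the situation of Notation~\ref{N_Sys}, with $C$ unital and $C_\infty = D$.

The space $Ap$ is a countably generated Hilbert $D$-module, with $\langle a, b \rangle = a^* b$. The algebra $A$ acts on it by left multiplication, and $\overline{ApA}$ acts by compact operators. By Kasparov's stabilization theorem \cite{Kas80}, we have $Ap \oplus \ell^2(D) \cong \ell^2(D)$. Letting $A$ act as zero on the second summand, we get a homomorphism $\pi \colon A \to \cM(D)$ with $\dot{\pi} = \tau \circ \kappa$ for some $\tau \colon B \to \cQ(D)$. The vector $\xi$ corresponding to $p \in Ap$ satisfies
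\begin{equation}\label{Eq_Xi}
\langle \xi, \xi \rangle = 1, \qquad \pi(p) = \te_{\xi, \xi}, \qquad \langle \xi, \pi(d) \xi \rangle = d \quad \text{for } d \in D.
\end{equation}

By Lemma~\ref{L_Kill}, Proposition~\ref{P_Ext} applies to $\tau$. Let $n$, $\sigma$, and $\rho$ be as there. Replace $\pi$ by the appropriate unitary conjugate of $\pi \oplus (\rho \circ \kappa)$, and move $\xi$ accordingly. Then $\dot{\pi} = \sigma_\infty \circ \kappa$. Since $\kappa$ vanishes on $D$, the relations (\ref{Eq_Xi}) still hold.

Lemma~\ref{L_Pull}, applied to the system starting at $C_n$, now gives $m \geq n$ and a lift $\ps \colon A \to \cM(C_m)$ of $\pi$ with $\dot{\ps} = \sigma_m \circ \kappa$. In particular, $\ps(p) \in C_m \otimes \cK$.

Lift $\xi$ to a vector in $\ell^2(C_m)$, and apply $\ps(p)$ to obtain another lift $\eta_0$. The element $\langle \eta_0, \eta_0 \rangle$ maps to $1 \in D$. After increasing $m$, it is therefore invertible. Then $\eta = \eta_0 \langle \eta_0, \eta_0 \rangle^{-1/2}$ is a lift of $\xi$ with $\langle \eta, \eta \rangle = 1$ and $\ps(p) \eta = \eta$. So $\ps(p) - \te_{\eta, \eta}$ is a projection in $C_m \otimes \cK$ whose image in $D \otimes \cK$ is zero. After increasing $m$ once more, we have $\ps(p) = \te_{\eta, \eta}$.

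It follows that $d \mapsto \langle \eta, \ps(d) \eta \rangle$ is a unital homomorphism from $D$ to $C_m$. By (\ref{Eq_Xi}), it lifts $\id_D$.
\end{proof}

Since quotients of nuclear \ca s are nuclear, we obtain the following.

\begin{cor}\label{C_NucCorner}
Every unital corner of a nuclear semiprojective \ca{} is semiprojective.
\end{cor}

\section{Semiprojectivity of the fixed point algebra}\label{S_Fix}

In this section we apply Theorem~\ref{T_Corner} to actions of finite groups. We then show, using the free Bernoulli shift of $\Z_2$, that the lifting property is necessary for both Question~\ref{Q_Fix} and Question~\ref{Q_Corner}.

Let $\widetilde{A}$ be $A$ if $A$ is unital and $A^+$ otherwise. For an action of a finite group $G$ on $A$, let $p_G \in \widetilde{A} \rtimes G$ be the average of the implementing unitaries. The map $a \mapsto a p_G$ is an isomorphism from $\widetilde{A}^G$ to $p_G (\widetilde{A} \rtimes G) p_G$.

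\begin{thm}\label{T_Fix}
Let $\af$ be a semiprojective action of a finite group $G$ on a \ca~$A$. Suppose that the quotient of $\widetilde{A} \rtimes_\af G$ by the ideal generated by $p_G$ has the lifting property. Then $A^G$ is semiprojective. In particular, $A^G$ is semiprojective whenever $A$ is nuclear.
\end{thm}

\begin{proof}
By Lemmas 1.5 and 1.6 of \cite{PST15}, the action on $\widetilde{A}$ is semiprojective in the unital category. So $\widetilde{A} \rtimes_\af G$ is semiprojective, by Theorem~5.1 of \cite{PST15}. Theorem~\ref{T_Corner} shows that $\widetilde{A}^G$ is semiprojective. This algebra is $A^G$ or $(A^G)^+$, so $A^G$ is semiprojective. If $A$ is nuclear, then so are the crossed product and its quotients.
\end{proof}

For a saturated action on a unital algebra the quotient is zero, so this contains Proposition~6.2 of \cite{PST15}.

The next proof identifies a corner with the universal \ca{} of an operator system, in the sense of Kirchberg and Wassermann \cite{KW98}. We use the homotopy lifting theorem of \cite{Bla16}. It says that a point-norm continuous path of homomorphisms from a semiprojective algebra to a quotient $C/J$ lifts to a path into $C$, starting at any given lift of the initial homomorphism.

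\begin{thm}\label{T_Converse}
Let $B$ be a nonzero unital semiprojective \ca. Let $\Z_2$ act on the unital full free product $B *_\C B$ by exchanging the factors. This action is semiprojective, and the following are equivalent:
\begin{enumerate}
\item\label{T_C1}
$B$ has the lifting property.
\item\label{T_C2}
Whenever $A$ is semiprojective and $p \in A$ is a projection with $A / \overline{ApA} \cong B$, the corner $pAp$ is semiprojective.
\item\label{T_C3}
The fixed point algebra $(B *_\C B)^{\Z_2}$ is semiprojective.
\end{enumerate}
\end{thm}

\begin{proof}
Unital $\Z_2$-morphisms from $B *_\C B$ correspond to unital homomorphisms from $B$. So the action is semiprojective in the unital category, and hence semiprojective by Lemma~1.6 of \cite{PST15}. Set $A = (B *_\C B) \rtimes \Z_2$ and $p = p_{\Z_2}$. Then $A$ is semiprojective, and $pAp \cong (B *_\C B)^{\Z_2}$. Comparing universal properties, we see that $A$ is the universal \ca{} generated by a unital copy of $B$ and the projection~$p$. In particular, $A / \overline{ApA} \cong B$. So (\ref{T_C2}) implies~(\ref{T_C3}). That (\ref{T_C1}) implies (\ref{T_C2}) is Theorem~\ref{T_Corner}.

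Before proving the remaining implication, we make two observations. First, words in $B$ and $p$ span a dense subspace of $A$, so $pAp$ is generated by the elements $pbp$ for $b \in B$.

Second, for every unital completely positive map $\sigma \colon B \to D$ there is a unital homomorphism $pAp \to D$ sending $pbp$ to $\sigma(b)$. To see this, use the Stinespring construction to write $\sigma(b) = \langle \xi, \pi(b) \xi \rangle$, where $\pi$ is a unital representation on a Hilbert $D$-module and $\langle \xi, \xi \rangle = 1$. Extend $\pi$ to $A$ by setting $\pi(p) = \te_{\xi, \xi}$. The required homomorphism is $x \mapsto \langle \xi, \pi(x) \xi \rangle$.

Now assume~(\ref{T_C3}). By Lemma~13.1.2 of \cite{BO08}, it is enough to lift every unital completely positive map $\sigma \colon B \to C/J$, with $C$ unital and $J \neq C$. Choose a state $\omega$ on $B$. The second observation, with $D = C([0,1], C/J)$, gives a path of unital homomorphisms $\ph_t \colon pAp \to C/J$ such that
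\[
\ph_t(pbp) = t \sigma(b) + (1 - t) \omega(b) 1
\]
for $b \in B$. By the first observation, $\ph_0$ takes values in $\C 1$, so it has a unital lift. Since $pAp$ is semiprojective, the whole path lifts to a path of homomorphisms $\ps_t \colon pAp \to C$. The projections $\ps_t(p)$ form a path starting at $1$, so they all equal~$1$. Thus $b \mapsto \ps_1(pbp)$ is a unital completely positive lift of~$\sigma$.
\end{proof}

\begin{cor}\label{C_Equiv}
The following statements are equivalent:
\begin{enumerate}
\item\label{C_E1}
Every semiprojective \ca{} has the lifting property.
\item\label{C_E2}
Every unital corner of a semiprojective \ca{} is semiprojective.
\item\label{C_E3}
Every semiprojective action of a finite group has a semiprojective fixed point algebra.
\item\label{C_E4}
Every semiprojective action of $\Z_2$ on a unital \ca{} has a semiprojective fixed point algebra.
\end{enumerate}
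\end{cor}

\begin{proof}
By Lemma~\ref{L_Kill}, the quotients in Theorems \ref{T_Corner} and~\ref{T_Fix} are semiprojective. So (\ref{C_E1}) implies (\ref{C_E2}) and~(\ref{C_E3}). Clearly (\ref{C_E3}) implies~(\ref{C_E4}). Assume (\ref{C_E2}) or~(\ref{C_E4}), and let $B$ be semiprojective. Then $B^+$ is semiprojective, and has the lifting property by Theorem~\ref{T_Converse}. A completely positive contraction on $B$ extends to a unital completely positive map between the unitizations, so $B$ has the lifting property as well.
\end{proof}

\end{document}
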